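\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}

\begin{document}

\title{\bf A Short Proof for the Treewidth of the Line Graph of Complete and Complete Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harvey and Wood found the treewidth and pathwidth of the line graph of a complete graph and of a regular complete multipartite graph, and gave estimates for every other complete multipartite graph. We obtain all three results from one short argument, which uses no brambles and does not treat the regular case separately. The same argument sharpens the estimates, and is exact for every Tur\'an graph.
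\end{abstract}

\section{Introduction}
\label{section:intro}

Treewidth describes how well a graph can be assembled from small pieces arranged in a tree. It is defined through the following structure.

\begin{definition}
A \emph{tree decomposition} of a graph $G$ consists of a tree $T$ and, for each node of $T$, a subset of $V(G)$ called its \emph{bag}, subject to two conditions:
\begin{itemize}
\item the nodes whose bags contain any given vertex form a non-empty subtree of $T$;
\item any two adjacent vertices lie together in some bag.
\end{itemize}
It is a \emph{path decomposition} if $T$ is a path.
\end{definition}

The \emph{treewidth} $\tw(G)$ is the least $w$ for which $G$ has a tree decomposition with all bags of size at most $w+1$. Allowing only path decompositions gives the \emph{pathwidth} $\pw(G)$, so $\tw(G)\leq\pw(G)$. The \emph{line graph} $L(G)$ has the edges of $G$ as its vertices, two being adjacent if they share an endpoint.

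The graph $L(K_n)$ plays a central part in the work of Marx \cite{marx} and of Grohe and Marx \cite{grohemarx}. This led Harvey and Wood \cite{source} to the next three theorems; see also \cite{jgt,thesis}.

\begin{theorem}
\label{theorem:complete}
For $n\geq 2$,
$$\tw(L(K_n))=\pw(L(K_n))=
\begin{cases}
\frac14(n-1)^2+n-2 & \text{if $n$ is odd,}\\
\frac14n(n-2)+n-2 & \text{if $n$ is even.}
\end{cases}$$
\end{theorem}

In the complete multipartite graph $K_{n_1,\dots,n_k}$, the vertices are divided into non-empty \emph{colour classes} $X_1,\dots,X_k$ with $|X_i|=n_i$, and two vertices are adjacent exactly when their classes differ. It has $n:=\sum_i n_i$ vertices and $m:=\sum_{i<j}n_in_j$ edges.

\begin{theorem}
\label{theorem:general}
If $G=K_{n_1,\dots,n_k}$ with $k\geq2$, then
\begin{align*}
\tfrac12m-n(k-1)+\tfrac34k(k-1)-1 &\leq \tw(L(G))\\
&\leq\pw(L(G))\leq \tfrac12m+\tfrac12n(k+5)+\tfrac14k(k-1)-4.
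\end{align*}
\end{theorem}

(The statement in \cite{source} has $G$ in place of $L(G)$, which is a misprint.)

\begin{theorem}
\label{theorem:regular}
If $G=K_{c,\dots,c}$ has $k\geq2$ colour classes, each of size $c\geq1$, then
$$\tw(L(G))=\pw(L(G))=\frac{c^2k^2}{4}-\frac{c^2k}{4}+\frac{ck}{2}-\frac c2+
\begin{cases}
\frac k4-\frac54 & \text{if $c$ and $k$ are odd,}\\
-1 & \text{if $c$ is even,}\\
\frac k4-\frac32 & \text{if $c$ is odd and $k$ is even.}
\end{cases}$$
\end{theorem}

For $n=1$ in Theorem~\ref{theorem:complete}, or $k=1$ in Theorem~\ref{theorem:regular}, the line graph has no vertices and the formula gives the conventional value $-1$.

We prove one statement that contains all three theorems. Let $q$ be the number of colour classes of odd size, and put
$$r:=\max\left\{0,\left\lfloor\tfrac{q-1}{2}\right\rfloor\right\}.$$

\begin{theorem}
\label{theorem:main}
If $G=K_{n_1,\dots,n_k}$ with $k\geq 2$ has minimum degree $\delta$ and maximum degree $\Delta$, then
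$$\frac{m+\delta+r}{2}\;\leq\;\tw(L(G))+1\;\leq\;\pw(L(G))+1\;\leq\;\frac{m+\Delta+r}{2}.$$
\end{theorem}

These bounds differ by $\frac12(\max_i n_i-\min_i n_i)$, whereas those in Theorem~\ref{theorem:general} differ by a term of order $kn$. In particular, for a Tur\'an graph (where class sizes differ by at most $1$) only one integer lies between them, so $\tw(L(G))=\pw(L(G))=\floor{\frac12(m+\Delta+r)}-1$.

The original proof \cite{source} applies the Treewidth Duality Theorem \cite{dual} to a bramble, determines the structure of an extremal hitting set through a long case analysis, and builds its path decompositions around that set. Earlier, Lucena \cite{lucena} had settled the case $K_{c,c}$. In a later paper, Harvey and Wood \cite{line} bounded $\tw(L(G))$ from below in terms of the minimum degree of $G$, by passing to a binary tree and minimising a quadratic in two variables. That gives a second proof of the lower bound in Theorem~\ref{theorem:complete}. It does not give Theorem~\ref{theorem:regular}, since for $K_{c,c}$ it yields about half the true value. They also showed there that $\tw(L(K_{n_1,n_2}))\geq\frac12n_1n_2-1$, which Theorem~\ref{theorem:main} implies.

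Several of our ingredients come from these papers. The balanced partitions below are modelled on the hitting sets in \cite{source}, and the idea of moving a vertex into a larger part is that of the ``good pair'' lemmas there. Base nodes, and the descent through a rooted tree, are used in \cite{line}. The simplification has two sources. First, we work with arbitrary vertex partitions in place of components, so that connectivity and the exceptional configurations it causes never arise. Second, a single counting identity (Lemma~\ref{lemma:count}) gives both bounds, and replaces the analysis of how each colour class is divided.

Section~\ref{section:partitions} has two lemmas on general line graphs. The lower bound in Theorem~\ref{theorem:main} is proved in Section~\ref{section:lower}. The upper bound is proved in Section~\ref{section:upper}, which ends by deriving Theorems~\ref{theorem:complete}--\ref{theorem:regular}. The only outside fact we use is the Helly property: in a tree decomposition of a graph, every clique is contained in some bag \cite[Section~12.3]{diestel}.

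\section{Balanced Partitions and Splits}
\label{section:partitions}

In this section $G$ is any graph, and $n:=|V(G)|$.

\begin{definition}
An edge \emph{crosses} a partition of $V(G)$ if its endpoints lie in different parts. A partition into non-empty parts is \emph{balanced} if it has at least three parts, each of size at most $\frac n2$. A \emph{split} $(A,z,B)$ is a partition of $V(G)$ into $A$, $\{z\}$ and $B$, where $A$ or $B$ may be empty. Let $f(A,z,B)$ be the number of edges crossing it.
\end{definition}

The first lemma is a form of the standard centroid argument.

\begin{lemma}
\label{lemma:centroid}
If $n\geq3$, then some balanced partition of $V(G)$ is crossed by at most $\tw(L(G))+1$ edges.
\end{lemma}

\begin{proof}
Take a tree decomposition of $L(G)$, with tree $T$, whose bags have size at most $\tw(L(G))+1$. The edges at a vertex $v$ of $G$ form a clique of $L(G)$, so we may choose a node $b(v)$ whose bag contains them all. Say that $v$ is \emph{based} at $b(v)$. Fix a vertex $v_0$ and root $T$ at $b(v_0)$. Let $t$ be a node farthest from the root such that more than $\frac n2$ vertices are based in the subtree rooted at $t$.

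Partition $V(G)$ as follows. Each vertex based at $t$ is a part by itself. For each component of $T-t$, the vertices based in that component (if any) form one part. If an edge $uv$ crosses this partition, then $t$ is on the path from $b(u)$ to $b(v)$. The bags at both ends of this path contain $uv$, and hence so does the bag at $t$. Thus at most $\tw(L(G))+1$ edges cross.

By the choice of $t$, each part based below $t$ has size at most $\frac n2$, and the part based in the component containing the root (if $t$ is not the root) has size less than $\frac n2$. Singletons also have size less than $\frac n2$. The part containing $v_0$ is of one of these last two kinds, so two parts cannot cover $V(G)$. Hence the partition is balanced.
\end{proof}

The second lemma is the usual path decomposition associated with a vertex ordering, as in \cite{source,line}.

\begin{lemma}
\label{lemma:order}
For every ordering $v_1,\dots,v_n$ of $V(G)$,
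$$\pw(L(G))+1\leq\max_{1\leq s\leq n} f\big(\{v_1,\dots,v_{s-1}\},\,v_s,\,\{v_{s+1},\dots,v_n\}\big).$$
\end{lemma}

\begin{proof}
Let bag $s$ consist of the edges crossing the $s$-th of these splits. An edge $v_av_b$ with $a<b$ lies in exactly the bags $a,\dots,b$, and all edges at $v_s$ lie in bag $s$. So these bags form a path decomposition of $L(G)$.
\end{proof}

\section{Balanced Partitions of the Complete Multipartite Graph}
\label{section:lower}

From now on, $G=K_{n_1,\dots,n_k}$ with $k\geq2$. We first turn any balanced partition into a nearly even split.

\begin{lemma}
\label{lemma:move}
If a balanced partition of $V(G)$ is crossed by $h$ edges, then there is a split $(A,z,B)$ with $\big||A|-|B|\big|\leq1$ and $f(A,z,B)\leq h$.
\end{lemma}

\begin{proof}
Let $P$ and $C$ be distinct non-empty parts of a partition, with $|P|\geq|C|$. We claim that some vertex can be moved from $C$ to $P$ without increasing the number of crossing edges. Over the classes $X_i$ that meet $C$, the proportions $|X_i\cap C|/|C|$ sum to $1$, while the proportions $|X_i\cap P|/|P|$ sum to at most $1$. So one of these classes occupies at least as large a proportion of $C$ as of $P$. A vertex $v\in C$ of that class is therefore adjacent to at least as large a proportion of $P$ as of $C$. Since $|P|\geq|C|$, it has at least as many neighbours in $P$ as in $C$. Moving $v$ proves the claim.

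Now let $A$ and $B$ be two largest parts of the given partition. At least one vertex lies outside $A\cup B$. As long as two or more do, one of $A$ and $B$ has size at most $\frac n2-1$, and we use the claim to move a vertex into it from outside $A\cup B$, discarding any part that becomes empty. Throughout, $A$ and $B$ remain two largest parts and have size at most $\frac n2$. We finish with a single vertex $z$ outside $A\cup B$. Then $|A|+|B|=n-1$, so $|A|$ and $|B|$ both lie between $\frac n2-1$ and $\frac n2$.
\end{proof}

It remains to count the edges crossing a split, which we do with the familiar $\pm1$ encoding of a cut.

\begin{definition}
For a split $(A,z,B)$, let $d_i:=|A\cap X_i|-|B\cap X_i|$, and define the integer
\begin{equation}
\label{eq:D}
D:=-\sum_{i<j}d_id_j=\frac12\Big(\sum_{i}d_i^2-(|A|-|B|)^2\Big).
\end{equation}
The two expressions agree because $\sum_i d_i=|A|-|B|$.
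\end{definition}

\begin{lemma}
\label{lemma:count}
Every split satisfies $2f(A,z,B)=m+\deg(z)+D$.
\end{lemma}

\begin{proof}
Let $x_v$ be $1$ for $v\in A$, $-1$ for $v\in B$, and $0$ for $v=z$. The values on $X_i$ sum to $d_i$, so
$$\sum_{uv\in E(G)}(1-x_ux_v)=m-\sum_{i<j}d_id_j=m+D.$$
On the left, an edge between $A$ and $B$ contributes $2$, an edge at $z$ contributes $1$, and every other edge contributes $0$. So the left side equals $2f(A,z,B)-\deg(z)$.
\end{proof}

\begin{corollary}
\label{corollary:lower}
$\tw(L(G))+1\geq\frac12(m+\delta+r)$.
\end{corollary}

\begin{proof}
If $n=2$ then both sides equal $1$. Otherwise, Lemmas~\ref{lemma:centroid} and~\ref{lemma:move} give a split with $\big||A|-|B|\big|\leq1$ and $f(A,z,B)\leq\tw(L(G))+1$. If $X_i$ has odd size and does not contain $z$, then $d_i$ is odd. Hence $\sum_id_i^2\geq\max\{0,q-1\}\geq2r$. By \eqref{eq:D} we have $D\geq r-\frac12$, and so $D\geq r$ since $D$ is an integer. Now apply Lemma~\ref{lemma:count}.
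\end{proof}

\section{Path Decompositions of the Complete Multipartite Graph}
\label{section:upper}

For the upper bound we need an ordering in which every split has $D\leq r$. It is enough to halve each colour class and put the leftover vertices in the middle. Orderings of complete multipartite graphs have long been studied for other layout problems (see the survey \cite{layout}), and we claim no novelty for the ordering itself.

\begin{lemma}
\label{lemma:upper}
$\pw(L(G))+1\leq\frac12(m+\Delta+r)$.
\end{lemma}

\begin{proof}
Partition $V(G)$ into sets $U$, $M$ and $W$, where $U$ and $W$ each contain $\floor{n_i/2}$ vertices of every class $X_i$. Thus $M$ consists of one vertex from each of the $q$ odd classes. List the vertices of $U$, then those of $M$, then those of $W$, in any order within each set. For a vertex $z$, let $A$ and $B$ be the sets of vertices before and after $z$. By Lemmas~\ref{lemma:order} and~\ref{lemma:count}, it suffices to show that the split $(A,z,B)$ has $D\leq r$.

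If $z\in U$, then $A\subseteq U$ and $W\subseteq B$, so every $d_i\leq0$. Symmetrically, if $z\in W$ then every $d_i\geq0$. In both cases $D=-\sum_{i<j}d_id_j\leq0\leq r$.

If $z\in M$, then $U\subseteq A$ and $W\subseteq B$. So $d_i=\pm1$ for the $q-1$ classes that meet $M-\{z\}$, and $d_i=0$ for the rest. By \eqref{eq:D} we have $D\leq\frac12(q-1)$, and so $D\leq r$ since $D$ is an integer.
\end{proof}

Corollary~\ref{corollary:lower} and Lemma~\ref{lemma:upper} together prove Theorem~\ref{theorem:main}. The other three theorems follow by substitution.

For $G=K_{c,\dots,c}$ we have $m=\frac12c^2k(k-1)$ and $\delta=\Delta=c(k-1)$, so the bounds in Theorem~\ref{theorem:main} coincide:
$$\tw(L(G))=\pw(L(G))=\frac{c^2k(k-1)}{4}+\frac{c(k-1)}{2}+\frac r2-1.$$
If $c$ is even then $q=0$ and $r=0$. If $c$ is odd then $q=k$, so $r=\frac{k-1}{2}$ for odd $k$ and $r=\frac{k-2}{2}$ for even $k$. This is Theorem~\ref{theorem:regular}, and its case $c=1$, $k=n$ is Theorem~\ref{theorem:complete}.

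Finally, for arbitrary $n_1,\dots,n_k$ we have $\Delta\leq n$ and $r\leq n$, so Theorem~\ref{theorem:main} gives
$$\tfrac12m-1\leq\tw(L(G))\leq\pw(L(G))\leq\tfrac12m+n-1.$$
Since $n\geq k\geq2$, we have $-n(k-1)+\frac34k(k-1)\leq0$ and $n-1\leq\frac12n(k+5)-4$. Theorem~\ref{theorem:general} follows.

\end{document}
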